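# A short proof of the Kostrykin–Schrader theorems on magnetic fluxes in quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader determined which magnetic perturbations fix a self-adjoint Laplacian on a metric graph, and to what extent a perturbation is determined by its fluxes. We give short, self-contained proofs of both theorems. Each proof rests on a generalized inverse: $AA^\star A=A$ for the boundary matrix $A$, and $\partial p\partial=\partial$ for the boundary operator of the graph. The second argument also computes the group of magnetic perturbations modulo gauge for non-local boundary conditions.

## 1. Statements

Let $\mathcal G$ be a finite metric graph with vertex set $V$ and no isolated vertices. An internal edge $i\in\mathcal I$ is an interval with initial end $i^-$ and terminal end $i^+$. An external edge is a half-line and has one end. Let $X$ be the set of all ends, let $N=|X|$, and let $v(\xi)$ be the vertex to which $\xi\in X$ is attached. Loops and multiple edges are allowed, and $\mathcal G$ need not be connected.

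Throughout, $A$ and $B$ are complex $N\times N$ matrices satisfying the self-adjointness conditions
$$
\operatorname{rank}(A,B)=N,\qquad AB^\dagger=BA^\dagger. \tag{1}
$$
The Laplacian $\Delta(A,B)$ acts as the second derivative on the edgewise $W^{2,2}$ functions with $A\underline\psi+B\underline\psi'=0$. Here $\underline\psi,\underline\psi'\in\mathbb C^X$ are the values and the inward derivatives at the ends. The boundary conditions are *local* if, for some invertible $C$, both $CA$ and $CB$ are block diagonal with respect to the partition of $X$ by vertices.

Let $\mathsf U$ be the group of diagonal unitary matrices $U=\operatorname{diag}(u_\xi)_{\xi\in X}$. The *magnetic perturbations* of $\Delta(A,B)$ are the operators $\Delta(AU,BU)$ with $U\in\mathsf U$. Put
$$
\begin{aligned}
\mathsf U_0&=\{U\in\mathsf U: u_{i^+}=u_{i^-}\text{ for all } i\in\mathcal I\},\\
\mathsf W_0&=\{U\in\mathsf U: u_\xi\text{ depends only on }v(\xi)\},\\
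\mathsf W&=\{U\in\mathsf U: \Delta(AU,BU)=\Delta(A,B)\}.
\end{aligned}
$$

We write $A^\star$ for the Moore–Penrose inverse. The only properties of it that we use are
$$
AA^\star A=A,\qquad \operatorname{Ran}A^\star\subseteq(\operatorname{Ker}A)^\perp.
$$
The symbols $A^{-1}(\cdot)$ and $B^{-1}(\cdot)$ denote preimages.

**Theorem A** ([6, Theorem 1]). *Let $R=\operatorname{Ran}A\cap\operatorname{Ran}B$. For $U\in\mathsf U$ the following are equivalent.*

- **(a)** $U\in\mathsf W$.
- **(b)** *$U$ leaves $\operatorname{Ker}A$ and $\operatorname{Ker}B$ invariant, and $[U,A^\star B]$ vanishes on $B^{-1}(R)$.*
- **(c)** *$U$ leaves $\operatorname{Ker}A$ and $\operatorname{Ker}B$ invariant, and $[U,B^\star A]$ vanishes on $A^{-1}(R)$.*

*In particular, if $R=\{0\}$, then invariance of the two kernels implies $U\in\mathsf W$.*

Let $\mathbb S$ be the unit circle, and call a homomorphism into $\mathbb S$ a *character*. Let $\mathbb Z^{\mathcal I}$ and $\mathbb Z^V$ be the free abelian groups on $\mathcal I$ and $V$. Define
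$$
\partial:\mathbb Z^{\mathcal I}\to\mathbb Z^V,\qquad \partial i=v(i^+)-v(i^-),\qquad H_1=H_1(\mathcal G,\mathbb Z)=\operatorname{Ker}\partial .
$$
Each $U\in\mathsf U$ defines a character $t_U$ of $\mathbb Z^{\mathcal I}$ by $t_U(i)=u_{i^+}/u_{i^-}$. The *flux homomorphism* is
$$
\rho:\mathsf U\to\operatorname{Hom}(H_1,\mathbb S),\qquad \rho(U)=t_U|_{H_1}.
$$

**Theorem B** ([6, Theorem 3 and Corollary 4], with the two lemmas on which they rest). *The map $\rho$ is onto and has kernel $\mathsf U_0\mathsf W_0$. If the boundary conditions are local, then $\rho$ induces an isomorphism*
$$
\mathsf U/(\mathsf U_0\mathsf W)\;\cong\;\operatorname{Hom}(H_1,\mathbb S)/\rho(\mathsf W).
$$
*In particular, for local conditions, $\mathsf W=\mathsf W_0$ implies $\mathsf U/(\mathsf U_0\mathsf W)\cong\operatorname{Hom}(H_1,\mathbb S)$, and $H_1=0$ implies $\mathsf U=\mathsf U_0\mathsf W$.*

## 2. Earlier proofs and what is new

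Theorems A and B are the two main results of Kostrykin and Schrader [6]. The contribution of this paper is the pair of proofs in Sections 3 and 4. Their ingredients are classical. The simplification consists in removing the steps identified below.

**Theorem A.** The proof in [6] looks for an invertible $C$ with $AU=CA$ and $BU=CB$. It takes
$$
C=(AUA^\star+BUB^\star)(P_{\operatorname{Ran}A}+P_{\operatorname{Ran}B})^{-1}
$$
and checks this choice with the Anderson–Schreiber formula for the projection onto an intersection of subspaces.

I know of no later published proof of this exact statement, but standard results offer two other routes.

- One can parametrize the boundary conditions by a unitary matrix, whose commutant gives the symmetries (see [4, §2]). That criterion must then be translated into (b) and (c).
- More directly, one can replace $(A,B)$ by Kuchment's normal form, which consists of a projection and a self-adjoint operator, and use its uniqueness. See [8, Corollary 5], [7, Lemma 2.5] and [2, Theorem 1.4.4].

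Formula (3) below is the geometric content of that normal form, with $A$ and $B$ exchanged. The idea goes back to the decomposition of self-adjoint linear relations [1]. We obtain (3) from one inclusion and a dimension count, and one identity then gives both directions of the theorem. We construct no matrix $C$, no Cayley transform and no equivalent pair of boundary matrices. We also need neither uniqueness of a normal form nor self-adjointness of its operator part.

**Theorem B.** In [6], surjectivity is proved with a basis of $H_1$ and the Fredholm alternative. The kernel is found by computing the Euler characteristic and comparing dimensions of tori. That step also needs $\operatorname{Ker}\rho$ to be connected, which is not automatic for a homomorphism of tori.

The simplest complete earlier argument I know is that of Colin de Verdière, Torki-Hamza and Truc [3, Lemma 2.1 and Proposition 2.1], written for discrete graphs. It has four steps:

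1. Choose a spanning tree.
2. Prove that its fundamental cycles form a basis of $H_1$.
3. Realize a given flux on the edges outside the tree.
4. Find the kernel by integrating along paths from a base vertex and checking independence of the path, as in Lieb and Loss [10, Lemma 2.1].

One can instead quote the universal coefficient theorem, but that theorem contains the assertion.

We show that the paths of step 4, chosen arbitrarily, already give a retraction onto $H_1$. This one retraction proves surjectivity and computes the kernel, so the spanning tree and the cycle basis are not needed. The retraction is an explicit form of the splitting in the usual proof of the universal coefficient theorem [5, §3.1].

None of the cited results is used in the proofs.

## 3. Proof of Theorem A

Let
$$
M=\{(x,z)\in\mathbb C^X\oplus\mathbb C^X: Ax+Bz=0\}.
$$
Every pair $(x,z)$ is the boundary data of some edgewise $W^{2,2}$ function: take an affine function near each end and cut it off. Hence $\Delta(A,B)$ and $M$ determine each other. The subspace belonging to $(AU,BU)$ is $(U\oplus U)^{-1}M$, so $\mathsf W$ is the stabilizer of $M$. It is therefore a group, and since $M$ is finite-dimensional,
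$$
U\in\mathsf W\iff (Ux,Uz)\in M\ \text{ for all }(x,z)\in M. \tag{2}
$$

Put $K=\operatorname{Ker}A$ and $T=A^\star B$, so that $\operatorname{Ran}T\subseteq K^\perp$. We claim that
$$
M=\{(x,z): z\in K^\perp,\ x+Tz\in K\}. \tag{3}
$$
If $z\in K^\perp$, write $z=A^\dagger y$. Then $Bz=AB^\dagger y$ by (1), so $ATz=Bz$ and $Ax+Bz=A(x+Tz)$. Thus the right side of (3) lies in $M$. Its dimension is $\dim K^\perp+\dim K=N$, which equals $\dim M$ by (1). This proves (3).

If $U\in\mathsf W$, then (2), applied to pairs $(x,0)$ and $(0,z)$, shows that $U$ preserves both kernels. So (a) and (b) each imply $UK=K$, and we may assume this. As $U$ is unitary, also $UK^\perp=K^\perp$. For $(x,z)\in M$ we then have $Uz\in K^\perp$ and
$$
Ux+TUz=\underbrace{U(x+Tz)}_{\in K}-\underbrace{[U,T]z}_{\in K^\perp}.
$$
By (3), therefore, $(Ux,Uz)\in M$ if and only if $[U,T]z=0$. As $(x,z)$ runs over $M$, the vector $z$ runs over $\{z:Bz\in\operatorname{Ran}A\}=B^{-1}(R)$. Thus (2) gives (a) $\Leftrightarrow$ (b).

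Both (1) and (2) are unchanged on exchanging $A$ with $B$ and $x$ with $z$. Hence (a) $\Leftrightarrow$ (c).

Finally, if $U$ preserves $\operatorname{Ker}B$, then $UT$ and $TU$ both vanish on $\operatorname{Ker}B$. When $R=\{0\}$, this space is all of $B^{-1}(R)$. ∎

**Remarks.**

1. The proof works for every unitary $U$, diagonal or not. It also shows that invariance of $\operatorname{Ker}B$ can be omitted from (b), and invariance of $\operatorname{Ker}A$ from (c).
2. In places, [6] uses $B^{-1}(R)$ to mean $B^\star R$. Theorem A holds with that reading too. The full preimage is $B^\star R+\operatorname{Ker}B$, and we have just seen that the commutator vanishes on $\operatorname{Ker}B$ when this space is invariant. The same applies to $A^{-1}(R)$.

## 4. Proof of Theorem B

Choose a root vertex in each connected component. For each vertex $v$, choose any walk to $v$ from the root $o(v)$ of its component. Let $p(v)\in\mathbb Z^{\mathcal I}$ be the sum of the edges of this walk, signed by direction of travel, so that $\partial p(v)=v-o(v)$. Extend $p$ additively to $\mathbb Z^V$.

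The two endpoints of an edge have the same root, so $\partial p\partial=\partial$. Consequently
$$
r=\mathrm{id}-p\partial\quad\text{maps }\mathbb Z^{\mathcal I}\text{ into }H_1\text{ and fixes }H_1\text{ pointwise}. \tag{4}
$$

*Surjectivity.* Given a character $\Phi$ of $H_1$, put $u_{i^+}=\Phi(r(i))$ and let all other diagonal entries of $U$ be $1$. Then $t_U=\Phi\circ r$, so $\rho(U)=\Phi$ by (4).

*Kernel.* The homomorphism $U\mapsto t_U$ has kernel $\mathsf U_0$. The elements of $\mathsf W_0$ are the matrices $\operatorname{diag}(g(v(\xi)))$ with $g$ a character of $\mathbb Z^V$, and such a matrix is sent to $g\circ\partial$. So $U\in\mathsf U_0\mathsf W_0$ if and only if $t_U=g\circ\partial$ for some character $g$. Every $g\circ\partial$ is trivial on $H_1$. Conversely, if $t_U$ is trivial on $H_1$, then (4) gives
$$
t_U=t_U\circ(r+p\partial)=(t_U\circ p)\circ\partial .
$$
Hence $\operatorname{Ker}\rho=\mathsf U_0\mathsf W_0$.

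*Local conditions.* Any $U\in\mathsf W_0$ is scalar on each vertex block, so it commutes with $CA$ and $CB$. Thus $C(AUx+BUz)=UC(Ax+Bz)$, and (2) gives $\mathsf W_0\subseteq\mathsf W$. The surjection $\mathsf U\to\operatorname{Hom}(H_1,\mathbb S)/\rho(\mathsf W)$ therefore has kernel
$$
(\operatorname{Ker}\rho)\,\mathsf W=\mathsf U_0\mathsf W_0\mathsf W=\mathsf U_0\mathsf W .
$$
This gives the isomorphism. The two special cases follow because $\rho(\mathsf W_0)$ is trivial, and because $\operatorname{Hom}(H_1,\mathbb S)$ is trivial when $H_1=0$. ∎

## 5. A complement: dropping locality

This section is not needed for Theorems A and B. It identifies the quotient in Theorem B and extends the classification to all self-adjoint boundary conditions. It uses the known idea that the boundary conditions determine their own graph; see [6, §1] and [9, §3.3.3].

Write $\mathbb C^X\oplus\mathbb C^X=\bigoplus_{\xi\in X}\mathbb C^2$. Let $\Pi$ be the orthogonal projection onto $M$, with $2\times2$ blocks $\Pi_{\xi\eta}$. Let $V^\sharp$ be the set of classes of the equivalence relation on $X$ generated by the pairs with $\Pi_{\xi\eta}\ne0$. Let $\mathcal G^\sharp$ be the graph with the same edges as $\mathcal G$ and vertex set $V^\sharp$, each end being attached to its class. This graph may be disconnected. Put $H_1^\sharp=H_1(\mathcal G^\sharp,\mathbb Z)\subseteq\mathbb Z^{\mathcal I}$.

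**Corollary C.** *For every pair $(A,B)$ satisfying (1), local or not, $\mathsf W$ is the group $\mathsf W_0$ of the graph $\mathcal G^\sharp$. Consequently*
$$
\mathsf U/\mathsf W\cong\mathbb S^{\,N-|V^\sharp|},\qquad
\mathsf U/(\mathsf U_0\mathsf W)\cong\operatorname{Hom}(H_1^\sharp,\mathbb S).
$$
*If the conditions are local on $\mathcal G$, then $H_1^\sharp\subseteq H_1$, and $\rho(\mathsf W)$ consists of exactly those characters of $H_1$ that are trivial on $H_1^\sharp$.*

*Proof.* The unitary $U\oplus U$ preserves $M$ if and only if it commutes with $\Pi$. The blocks of the commutator are $(u_\xi-u_\eta)\Pi_{\xi\eta}$. So $U\in\mathsf W$ if and only if $u$ is constant on each class, which is the first assertion.

Dividing the entries in each class by one chosen entry of that class gives the first isomorphism. The group $\mathsf U_0$ and the characters $t_U$ depend only on the edges. Hence the first sentence of Theorem B, applied to $\mathcal G^\sharp$, gives the second isomorphism.

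For local conditions we have $\mathsf W_0\subseteq\mathsf W$. Taking an element of $\mathsf W_0$ with distinct phases at distinct vertices shows that each class lies at a single vertex of $\mathcal G$. So $\partial$ factors through the boundary operator of $\mathcal G^\sharp$, and $H_1^\sharp\subseteq H_1$.

Every character of $H_1$ has the form $\rho(U)$. By Theorem B for $\mathcal G^\sharp$, it is trivial on $H_1^\sharp$ if and only if $U\in\mathsf U_0\mathsf W$. By Theorem B for $\mathcal G$, this holds if and only if $\rho(U)\in\rho(\mathsf W)$. ∎
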